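\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}
\setlist{itemsep=0pt,topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ov}{\overline}

\title{All-Pairs $\times$ All-Pairs Mincuts Without the Carcass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gomory--Hu tree stores one mincut for every pair of vertices. A Picard--Queyranne ordering serves a single pair $x,y$, but it stores enough $(x,y)$-mincuts to separate any two vertices that such a cut can separate. Bhanja, Parter and Petruschka recently proved that orderings for all pairs fit together in $O(n)$ space, and that each can be extracted in $O(n)$ time. Their proof develops new properties of the Dinitz--Vainshtein connectivity carcass.

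We give a short, self-contained proof of their theorem. The data structure is one tree of non-crossing mincuts, chosen greedily by capacity, with two ``witness'' vertices attached to each side of each tree edge. A query starts from the cheapest edges on the $x$--$y$ path and refines the resulting ordering by a single rule. The analysis needs only the submodular and posimodular identities for cuts.
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be an undirected graph on $n$ vertices with positive edge weights. For distinct $x,y\in V$, an \emph{$(x,y)$-cut} is a vertex set that contains $x$ and avoids $y$. It is an \emph{$(x,y)$-mincut} if the total weight of the edges leaving it is as small as possible. Two classical structures describe mincuts in linear space.

\paragraph{Gomory--Hu Tree.}
The tree of Gomory and Hu~\cite{GH61} supplies an $(x,y)$-mincut for every pair $x,y$. It does not tell us whether a given edge, or a given pair of vertices, is cut by some \emph{other} $(x,y)$-mincut.

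\paragraph{Picard--Queyranne Representation.}
Fix $x,y$, and put two vertices in the same \emph{$x,y$-unit} if no $(x,y)$-mincut separates them. Picard and Queyranne~\cite{PQ80} describe all $(x,y)$-mincuts by a partial order on the units. A \emph{topological ordering} is a linear extension of this order. Equivalently, it is a list of the units in which the union of every nonempty proper prefix is an $(x,y)$-mincut. Such a list separates any two vertices from different units, but only for the fixed pair $x,y$.

\medskip
Gusfield and Naor~\cite{GN93} combined the two representations, using $O(n|E|)$ space. Bhanja, Parter and Petruschka showed that linear space suffices for the topological orderings.

\begin{theorem}[{\cite[Theorem 1.1]{BPP26b}}]\label{thm:main}
Every undirected $n$-vertex graph with positive edge weights admits a data structure of $O(n)$ words with the following operations.
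\begin{itemize}
\item \textbf{(Update)} For distinct $x,y\in V$, list all $x,y$-units in a topological order, in $O(n)$ time.
\item \textbf{(Separation Query)} For the pair $x,y$ of the last update and any $u,v\in V$, decide in $O(1)$ time whether some $(x,y)$-mincut separates $u$ from $v$. If one does, output such a mincut $C$ in $O(|C|)$ time.
\end{itemize}
\end{theorem}

The original proof builds on the nearest mincut hierarchy of Bhanja, Kenneth-Mordoch and Petruschka~\cite{BKP26}. Both works take the connectivity carcass~\cite{DV94,BP25} as a black box and then analyze its skeletons and projections in detail.

Our contribution is an elementary proof of Theorem~\ref{thm:main}. It uses no carcass and no cactus representation, and it finds the units and their order in the same pass. Every lemma it needs is proved below. Appendix~\ref{sec:comparison} compares the two proofs and traces the ideas we borrow.

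\paragraph{Mincut Sensitivity Oracles.}
In a multigraph, deleting an edge lowers the $(x,y)$-mincut value exactly when its ends lie in different $x,y$-units. Inserting an edge raises the value exactly when the edge joins the first unit to the last. Linear-space oracles for these questions were found for a single source in~\cite{BGK22} (insertions) and~\cite{BPP26a} (deletions), and for all pairs in~\cite{BKP26} (insertions) and~\cite{BPP26b} (deletions). The last of these answered a question of Baswana and Pandey~\cite{BP22}. Both all-pairs oracles, with $O(n)$ time per query, follow from Theorem~\ref{thm:main}, so they too can do without the carcass.

\section{Preliminaries}\label{sec:prelim}

We work on a RAM with $\Theta(\log n)$-bit words. Until the last paragraph of Section~\ref{sec:ds}, $G$ is connected and $n\ge2$. Write $\ov S=V\setminus S$. For disjoint sets $S,T$, let $w(S,T)$ be the total weight of the edges between them. The \emph{capacity} of $S$ is $c(S)=w(S,\ov S)$, and $\lambda_{x,y}$ is the capacity of an $(x,y)$-mincut. A set \emph{splits} $S$ if it contains some but not all of $S$. Two sets $S,T$ \emph{cross} if $S\cap T$, $S\setminus T$, $T\setminus S$ and $\ov{S\cup T}$ are all nonempty. Following Dunwoody~\cite{Dun16}, we call a set \emph{thin} if it is an $(a,b)$-mincut for some $a,b$.

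\paragraph{Submodularity.}
Counting the contribution of each edge gives
\begin{align}
c(S)+c(T)&=c(S\cap T)+c(S\cup T)+2w(S\setminus T,\,T\setminus S),\label{eq:sub}\\
c(S)+c(T)&=c(S\setminus T)+c(T\setminus S)+2w(S\cap T,\,\ov{S\cup T}).\label{eq:posi}
\end{align}
The next lemma is the standard uncrossing argument, which goes back to~\cite{GH61}.

\begin{lemma}[Uncrossing]\label{lem:uncross}
Let $X$ be an $(x,y)$-mincut and $A$ an $(a,b)$-mincut.
\begin{enumerate}[label=(\roman*)]
\item If $a\in X$ and $y\notin A$, then $X\cup A$ is an $(x,y)$-mincut, $X\cap A$ is an $(a,b)$-mincut, and no edge joins $X\setminus A$ to $A\setminus X$.
\item If $a\notin X$ and $x\notin A$, then $X\setminus A$ is an $(x,y)$-mincut, $A\setminus X$ is an $(a,b)$-mincut, and no edge joins $X\cap A$ to $\ov{X\cup A}$.
\end{enumerate}
In particular, the $(x,y)$-mincuts are closed under union and intersection.
\end{lemma}
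\begin{proof}
In each case the first new set is an $(x,y)$-cut and the second is an $(a,b)$-cut, so their capacities are at least $c(X)$ and $c(A)$. Now \eqref{eq:sub}, respectively \eqref{eq:posi}, forces equality in both bounds and makes the $w$-term zero. The last assertion is (i) with $(a,b)=(x,y)$.
\end{proof}

\paragraph{Chains.}
Fix $x,y$ and a partition $\cP$ of $V$ into \emph{blocks}. A \emph{$\cP$-mincut} is an $(x,y)$-mincut that is a union of blocks. A \emph{$\cP$-chain} is a sequence $\emptyset=X_0\subsetneq X_1\subsetneq\dots\subsetneq X_k=V$ in which $X_1,\dots,X_{k-1}$ are $\cP$-mincuts. Its \emph{gaps} are the sets $X_i\setminus X_{i-1}$. The chain is \emph{full} if no further $\cP$-mincut can be inserted into it.

\begin{observation}\label{obs:gaps}
No $\cP$-mincut splits a gap of a full $\cP$-chain. Hence, if all blocks are singletons, the gaps of a full chain are the $x,y$-units in a topological order.
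\end{observation}
\begin{proof}
If a $\cP$-mincut $Y$ splits $X_i\setminus X_{i-1}$, then $(Y\cup X_{i-1})\cap X_i$ is a $\cP$-mincut strictly between $X_{i-1}$ and $X_i$. For the second assertion, note also that vertices in different gaps are separated by a member of the chain.
\end{proof}

\section{Technical Overview}\label{sec:overview}

By Observation~\ref{obs:gaps}, an update has to find a full chain for the partition into singletons. We start with a coarse partition and refine it, keeping the chain full throughout.

\paragraph{The tree.}
We store a maximal non-crossing family of thin sets, chosen cheapest first, as a tree whose leaves are the vertices. Given $x,y$, the initial blocks are $\{x\}$, $\{y\}$ and the subtrees hanging off the $x$--$y$ path. Because cheap cuts were preferred, the cheapest edges of this path already form a full chain.

\paragraph{Opening a block.}
A step replaces a block $A$ by its children in the tree. The block is an $(a,b)$-mincut for a pair fixed at preprocessing, and any $(x,y)$-mincut that splits $A$ must do so along another $(a,b)$-mincut. Maximality of the family leaves just one candidate, the child containing $a$. So the rest of $A$, a set $D$ that does not depend on $x,y$, has three options. It can become a new gap just before the gap of $A$, become a new gap just after it, or stay where it is.

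\paragraph{Deciding with two witnesses.}
When $D$ can move at all, it moves to the front exactly when all of its neighbors outside $A$ lie in earlier gaps, and symmetrically for the back. We cannot afford to store these neighbors. However, consider for each terminal pair its largest mincut avoiding $A$. Those that contain a fixed neighbor of $A$ turn out to be nested. It follows that two well-chosen neighbors speak for all the others, for every terminal pair at once.

\subsection*{AI methodology}
The proof and this text were produced by an AI model. They have not been checked by a proof assistant.

\section{Structural Analysis}\label{sec:structure}

\subsection{The greedy tree}\label{sec:tree}

Scan all thin sets in order of nondecreasing capacity, taking each together with its complement, and accept a set if it crosses no set accepted before. Let $\cL$ consist of the accepted sets, all singletons, and all complements of singletons. No two members of $\cL$ cross, and by construction
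\begin{equation}\label{eq:greedy}
\text{every thin set $Z\notin\cL$ crosses some $S\in\cL$ with $c(S)\le c(Z)$.}
\end{equation}

We use the usual tree representation of such a family~\cite{EG77}. Fix $r\in V$. Any two members of $\cL$ that avoid $r$ are nested or disjoint, so these members form a tree under inclusion, with root $V\setminus\{r\}$. Attach a leaf $r$ to the root and regard the result as an unrooted tree $\cT$. Its leaves are the vertices of $G$ and its internal nodes have degree at least three, so it has $O(n)$ edges. Deleting an edge divides the leaves into two \emph{sides}, and the sides of all the edges are exactly the members of $\cL$.

Let $A$ be a side of an edge $e$, with $|A|\ge2$. The end of $e$ towards $A$ is an internal node. The other edges at this node cut off two or more sides that partition $A$, which we call the \emph{children} of $A$.

\begin{lemma}\label{lem:child}
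If a thin set $S\subsetneq A$ is a union of children of $A$, then $S$ is a single child.
\end{lemma}
\begin{proof}
Every edge of $\cT$ has a side that lies inside a child of $A$ or inside $\ov A$. The set $S$ does not split this side, so $S$ crosses no member of $\cL$. By~\eqref{eq:greedy}, $S$ is itself a side of an edge. Thus $S$ or $\ov S$ lies inside a child or inside $\ov A$. Since $\ov S$ meets both $A$ and $\ov A$, it is $S$ that lies inside a child.
\end{proof}

\begin{definition}[Core and rim]\label{def:core}
A side $A$ with $2\le|A|\le n-2$ is thin. Fix, once and for all, a pair $(a,b)$ for which it is an $(a,b)$-mincut. The \emph{core} $K_A$ is the child containing $a$, and the \emph{rim} is $D_A=A\setminus K_A$. Let $N_A$ be the set of vertices outside $A$ that have a neighbor in $D_A$. We call $A$ \emph{flexible} if $c(K_A)=c(A)$.
\end{definition}

Since $c(K_A)-c(A)=w(D_A,K_A)-w(D_A,\ov A)$, a flexible side satisfies
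\begin{equation}\label{eq:balance}
w(D_A,K_A)=w(D_A,\ov A).
\end{equation}
The two terms add up to $c(D_A)$, which is positive as $G$ is connected. So $N_A\neq\emptyset$ when $A$ is flexible.

\subsection{Two witnesses suffice}\label{sec:witnesses}

\begin{lemma}[Shared edge]\label{lem:shared}
Let $X$ be an $(x,y)$-mincut and $Y$ a $(p,q)$-mincut, and suppose that an edge joins $X\cap Y$ to $\ov{X\cup Y}$. Then $X\cup Y$ is an $(x,y)$-mincut or a $(p,q)$-mincut.
\end{lemma}
\begin{proof}
If $p\in X$ and $y\notin Y$, Lemma~\ref{lem:uncross}(i) finishes the proof. So we may assume that $Y\setminus X$ contains $p$ or $y$; it contains neither $q$ nor $x$. Symmetrically, we may assume that $X\setminus Y$ contains $x$ or $q$; it contains neither $y$ nor $p$. Thus each of the two differences separates $x$ from $y$ or separates $p$ from $q$.

Say $c(X)\le c(Y)$. Then both differences have capacity at least $c(X)$. We claim that one of them has capacity at least $c(Y)$. This is clear if $c(X)=c(Y)$. Otherwise $X$ is too cheap to separate $p$ from $q$, so $p\in Y\setminus X$ or $q\in X\setminus Y$, and that difference separates $p$ from $q$. Hence $c(X\setminus Y)+c(Y\setminus X)\ge c(X)+c(Y)$. This contradicts~\eqref{eq:posi}, whose $w$-term is positive.
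\end{proof}

For a flexible side $A$, let $F_A(x,y)$ be the union of all $(x,y)$-mincuts disjoint from $A$. It is either empty or the largest such mincut.

\begin{lemma}[Witnesses]\label{lem:witness}
Every flexible side $A$ has \emph{witnesses} $s_A,t_A\in N_A$ such that, for all distinct $x,y\in V$,
\[
s_A,t_A\in F_A(x,y)\quad\Longrightarrow\quad N_A\subseteq F_A(x,y).
\]
\end{lemma}
\begin{proof}
Choose $s_A\in N_A$ arbitrarily, and consider the sets $F_A(x,y)$ that contain it. An edge from $s_A$ into $A$ leaves all of these sets. By Lemma~\ref{lem:shared}, the union of two of them is a mincut for one of the two ordered pairs. This union is disjoint from $A$, so by maximality it equals one of the two sets. The sets under consideration are therefore nested.

If they all contain $N_A$, put $t_A=s_A$. Otherwise take the largest one that does not contain $N_A$, and choose $t_A\in N_A$ outside it. Then every set that fails to contain $N_A$ misses $t_A$.
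\end{proof}

\subsection{Opening a block}\label{sec:opening}

Fix $x,y$. A partition $\cP$ is \emph{admissible} if its blocks are $\{x\}$, $\{y\}$ and sides of $\cT$ that avoid $x$ and $y$. Every non-singleton block then falls under Definition~\ref{def:core}. Replacing such a block by its children gives another admissible partition.

\begin{lemma}[Rounding]\label{lem:round}
Let $\cP$ be admissible. Every $(x,y)$-mincut $Y$ can be turned into a $\cP$-mincut $Y^*$ with the following property. If a block $A$ is disjoint from $Y$, then it is disjoint from $Y^*$, and every vertex of $Y$ with a neighbor in $A$ belongs to $Y^*$.
\end{lemma}
\begin{proof}
Treat the blocks that $Y$ splits one at a time. Such a block $B$ is an $(a,b)$-mincut avoiding $x$ and $y$. Replace $Y$ by $Y\cup B$ if $a\in Y$, and by $Y\setminus B$ otherwise. By Lemma~\ref{lem:uncross} the result is an $(x,y)$-mincut, and nothing changes outside $B$. By part (ii) of that lemma, a removed vertex has no neighbor outside $Y\cup B$, and in particular none in $A$.
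\end{proof}

\begin{lemma}[Opening]\label{lem:open}
Let $\cP$ be admissible and let $\cC$ be a full $\cP$-chain. Let $A$ be a non-singleton block, lying in the gap $X'\setminus X$ between consecutive members $X\subsetneq X'$ of $\cC$. Obtain $\cP'$ by replacing $A$ with its children. Then the following rule turns $\cC$ into a full $\cP'$-chain:
\begin{itemize}
\item if $A$ is flexible and $s_A,t_A\in X$, insert $X\cup D_A$;
\item if $A$ is flexible and $s_A,t_A\notin X'$, insert $X'\setminus D_A$;
\item otherwise, insert nothing.
\end{itemize}
\end{lemma}
\begin{proof}
We drop the subscript $A$, and let $(a,b)$ be the pair from Definition~\ref{def:core}.

\emph{There are only two candidates.} Suppose that a $\cP'$-mincut $Z$ can be inserted into $\cC$. It is not a $\cP$-mincut, so it splits $A$, and hence $X\subseteq Z\subseteq X'$. We apply Lemma~\ref{lem:uncross} to $Z$ and $A$.
\begin{itemize}
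\item If $a\notin Z$, then $Z\setminus A$ is a $\cP$-mincut between $X$ and $X'$, so it equals $X$. Also $A\setminus Z$ is an $(a,b)$-mincut, so it equals $K$ by Lemma~\ref{lem:child}. Thus $Z=X\cup D$.
\item If $a\in Z$, then in the same way $Z\cup A=X'$, and the $(a,b)$-mincut $Z\cap A$ equals $K$. Thus $Z=X'\setminus D$.
\end{itemize}
In both cases $K$ is an $(a,b)$-mincut, so $A$ is flexible. From now on assume that it is. The first two cases of the rule exclude each other, so it suffices to show that each candidate is an $(x,y)$-mincut exactly when its case applies.

\emph{The candidate $X\cup D$.} If $X=\emptyset$, then $X\cup D$ misses $x$ and the first case does not apply. Otherwise $X$ is an $(x,y)$-mincut and $X\cup D$ is an $(x,y)$-cut. By~\eqref{eq:balance},
\[
c(X\cup D)-c(X)=w(D,K)+w(D,\ov A\setminus X)-w(D,X)=2\,w(D,\ov A\setminus X).
\]
So $X\cup D$ is an $(x,y)$-mincut if and only if $N\subseteq X$. This condition implies $s,t\in X$.

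Conversely, suppose $s,t\in X$. Since $X\subseteq F(x,y)$, Lemma~\ref{lem:witness} gives $N\subseteq F(x,y)$. Rounding $F(x,y)$ by Lemma~\ref{lem:round} gives a $\cP$-mincut $Y$ that contains $N$ and is disjoint from $A$. By Observation~\ref{obs:gaps}, $Y$ is disjoint from the whole gap $X'\setminus X$. Moreover, no edge joins $Y\setminus X'$ to $X'\setminus Y$. This is trivial if $X'=V$, and follows from Lemma~\ref{lem:uncross}(i) otherwise. Every vertex of $N$ has a neighbor in $A\subseteq X'\setminus Y$, so $N\subseteq Y\cap X'\subseteq X$.

\emph{The candidate $X'\setminus D$.} The complements of the members of $\cC$ form a full $\cP$-chain for the pair $(y,x)$, in which $A$ lies between $\ov{X'}$ and $\ov X$. By the previous case, $\ov{X'}\cup D$ is a $(y,x)$-mincut if and only if $s,t\in\ov{X'}$. Its complement is $X'\setminus D$.
\end{proof}

\section{Data Structure for Reporting Ordered $x,y$-Units}\label{sec:ds}

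\subsection{Construction}

We store the tree $\cT$, labeling each edge with the rank of its capacity among the distinct capacities in $\cL$. For each of the two sides $A$ of an edge we record whether it is flexible. If it is, we add a pointer to the edge of $K_A$ and the witnesses $s_A,t_A$. Sides are never stored as vertex lists. The total is $O(n)$ words, whatever the edge weights.

\subsection{Query algorithm}

Given $x,y$, let $Q$ be the path between the leaves $x$ and $y$ in $\cT$. An edge that touches $Q$ without belonging to it has a side that avoids $x$ and $y$, which we call a \emph{hanging side}. The update is Algorithm~\ref{alg:update}.

\begin{algorithm}[H]
\caption{\textsc{Update}$(x,y)$}\label{alg:update}
\begin{algorithmic}[1]
\State $\cP\gets$ the hanging sides, together with $\{x\}$ and $\{y\}$
\State $\cC\gets$ the $x$-sides of the minimum-capacity edges of $Q$, together with $\emptyset$ and $V$
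\While{$\cP$ has a non-singleton block $A$}
  \State Apply the rule of Lemma~\ref{lem:open} to $\cC$, and replace $A$ by its children
\EndWhile
\State \Return the gaps of $\cC$, in order
\end{algorithmic}
\end{algorithm}

\paragraph{Correctness.}
The initial partition is admissible. By Lemma~\ref{lem:open} and Observation~\ref{obs:gaps}, only the initial chain remains to be checked.

\begin{lemma}\label{lem:start}
After line 2, $\cC$ is a full $\cP$-chain.
\end{lemma}
\begin{proof}
The members of $\cL$ that are $(x,y)$-cuts are the $x$-sides of the edges of $Q$. They are nested, and each is a union of blocks. Let $\cC_0$ consist of those with capacity $\lambda_{x,y}$, together with $\emptyset$ and $V$. This is a $\cP$-chain.

Suppose that a further $\cP$-mincut $Z$ can be inserted into $\cC_0$. Then $Z\notin\cL$, so by~\eqref{eq:greedy} it crosses a side of some edge $e$ of capacity at most $\lambda_{x,y}$. If $e$ is on $Q$, its $x$-side belongs to $\cC_0$ and so is nested with $Z$. If $e$ is not on $Q$, one of its sides lies inside a block and so is not split by $Z$. Neither case allows a crossing, so $\cC_0$ is full.

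By Lemma~\ref{lem:round} some $\cP$-mincut exists, so the full chain $\cC_0$ has a member other than $\emptyset$ and $V$. Hence the minimum capacity on $Q$ is $\lambda_{x,y}$, and $\cC=\cC_0$.
\end{proof}

\paragraph{Query time.}
The initial blocks and their descendants form a rooted forest with $O(n)$ nodes, whose leaves are the singletons. One traversal of $\cT$ builds this forest and computes the size and depth of each node. We open the blocks in order of nondecreasing depth, and keep the current blocks marked.

A gap $X'\setminus X$ is represented by a record $(\ell,r)=(|X|,|X'|)$, and each current block points to the record of its gap. A walk along $Q$ creates the initial records. When the rule inserts a cut, the gap of $A$ breaks into $D_A$ and the rest. We create a record for $D_A$, namely $(\ell,\ell+|D_A|)$ or $(r-|D_A|,r)$, and shorten the old record accordingly. The children inside $D_A$ point to the new record, the core points to the old one, and no other pointer changes. When nothing is inserted, all children point to the old record.

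To evaluate the rule, we compare the record of $A$ with the records of the blocks containing its witnesses. When a block $A$ of depth $d$ is opened, every current block is a leaf or has depth $d$ or $d+1$. So the block containing a witness $s$ is the marked node among at most three candidates: the leaf $s$, and its ancestors at depths $d$ and $d+1$. We find all candidates in advance. List each flexible node of the forest at the leaves of its two witnesses, and run one depth-first search that keeps the current root path in an array. On reaching a leaf, read the required ancestors from the array.

Thus, after $O(n)$ preparation, opening a block takes time proportional to its number of children. The total is $O(n)$.

\paragraph{Separation queries.}
At the end of the update, write the vertices of each gap $(\ell,r)$ into positions $\ell+1,\dots,r$ of an array. Some $(x,y)$-mincut separates $u$ from $v$ exactly when their records $(\ell_u,r_u)$ and $(\ell_v,r_v)$ differ. In that case the first $\min\{r_u,r_v\}$ entries form such a mincut $C$. The test takes $O(1)$ time and the output takes $O(|C|)$ time.

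\paragraph{Disconnected graphs.}
Store one structure per component. If $x$ and $y$ lie in different components, the units are the components, and any order that starts with that of $x$ and ends with that of $y$ is topological. If both lie in a component $H$, an $(x,y)$-mincut of $G$ is one of $H$ together with any union of other components. We then order the units of $H$, and place the other components, as separate units, directly after the first. This completes the proof of Theorem~\ref{thm:main}. \qed

\appendix
\section{Comparison with \cite{BPP26b}}\label{sec:comparison}

\paragraph{The underlying tree.}
The proof in~\cite{BPP26b} stores a cactus skeleton at each node of a connectivity hierarchy, together with projections of selected vertices. It divides each skeleton into three types of components and needs a separate consistency property for cycles. We use one non-crossing family. Building a tree from nested thin cuts in order of capacity is an older idea: it appears in Dunwoody's structure trees~\cite{Dun16}, and the use of nested mincuts goes back to~\cite{GH61}. Dunwoody selects a canonical family. We instead take a maximal one and break ties arbitrarily. Maximality gives Lemma~\ref{lem:child}, and the order of the scan gives Lemma~\ref{lem:start}.

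\paragraph{Maximizers and witnesses.}
The idea of summarizing the mincuts of many terminal pairs by one extremal member comes from the chain maximizers of~\cite{BKP26} and their union-closed generalization in~\cite{BPP26b}. Lemma~\ref{lem:witness} is our version of it. In~\cite{BPP26b}, the maximizer is stored as a terminal pair and a cut of another skeleton, and it is consulted through a case analysis. Here it only serves to choose a second vertex at preprocessing. The strengthened form of Lemma~\ref{lem:uncross}, with the conclusion that certain edges are absent, is also standard; see for example~\cite{BPP26a}.

\paragraph{Units and their order.}
The proof in~\cite{BPP26b} first identifies the units through an extension of the distinctness property of the carcass. It then orders them using buckets, additional stored numberings and an order-maintenance structure. In our proof each new gap is created in its correct position, so Lemma~\ref{lem:open} does both jobs.

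\end{document}
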